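\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{The Exact Limits of Intransitivity for Linear Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $x$ precedes $y$ with probability at least $u$ in a random linear
extension of a finite poset, and $y$ precedes $z$ with probability at least $v$.
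In 1986, Fishburn asked how small the probability that $x$ precedes $z$ can be.
We determine the answer for all $u$ and $v$, as an explicit infimum over two real
parameters. We also show that the optimal strength of a majority cycle of length $m$
is $1-(1-\frac1m)^{m-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Random linear extensions obey two kinds of inequalities. The geometric ones
assert log-concavity, and the combinatorial ones assert correlation. Both limit
how badly majority comparisons in a poset can fail to be transitive, but the
resulting bounds have stayed well away from the known examples. In this paper we
show that the two kinds of inequalities, used together and at the right place,
give the exact answer. The posets which approach it consist of three chains and
three extra relations.

\subsection{Background}\label{ss:back}
Let $P=(X,\prec)$ be a poset with $n$ elements, and let $f:X\to\{1,\ldots,n\}$ be a
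uniformly random \emph{linear extension}, i.e.\ an order preserving bijection. For distinct
$x,y\in X$, write
\[
p(x,y)\,:=\,\Pb[f(x)<f(y)].
\]
Fishburn \cite{Fis74} discovered that the relation $p(x,y)>\frac12$ can have cycles.
He later proposed the following way to measure how much transitivity survives.

\begin{prob}[\emph{Proportional transitivity} \cite{Fis86}]\label{prob:main}
For $u,v\in[0,1]$, determine
\[
\delta(u,v)\,:=\,\inf\big\{\,p(x,z)\ :\ p(x,y)\ge u,\ \ p(y,z)\ge v\,\big\},
\]
where the infimum is over all finite posets and all distinct elements $x,y,z$.
\end{prob}

The boundary values $\delta(u,0)=\delta(0,u)=0$ and $\delta(u,1)=\delta(1,u)=u$ are easy.
Fishburn showed that $\delta(u,v)=0$ for $u+v<1$, and constructed posets giving
\begin{equation}\label{eq:Fishburn}
\delta(u,1-u)\le e^{-1},\qquad
\delta(u,v)\le 1-(1-u)(1-v)\big(1-\log[(1-u)(1-v)]\big).
\end{equation}

The first nontrivial lower bounds are due to Kahn and Yu \cite{KY98}. Using a theorem of
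Ball \cite{Ball88}, they solved the analogous problem for the coordinates of a random point
in a convex body. For posets, their result gives
\begin{equation}\label{eq:KY}
\delta(u,v)\,\ge\,\frac{(1-u)(1-v)}{u+v-2\sqrt{u+v-1}}
\qquad\text{when}\quad 0\le u+v-1\le\min\{u^2,v^2\}.
\end{equation}
Thus $\frac14\le\delta(\frac12,\frac12)\le e^{-1}$. Yu \cite{Yu98} went further with the help of
Shepp's \emph{XYZ inequality} \cite{She82}, and proved that the relation $p(x,y)>u$ is transitive
once $u\ge0.78005$. By \eqref{eq:Fishburn}, this fails for $u=0.715$. To our knowledge, these
bounds have not been improved since. See \cite{CP25} for a survey of inequalities for linear
extensions, and \cite{DDD14,Gup26} for computations on majority cycles.

\subsection{Main result}\label{ss:main}
For $\alpha,\beta\in\R$, let $(S,T)$ be a random point of the triangle
$\{s,t\ge0,\ s+t\le1\}$ with density proportional to $e^{\alpha s+\beta t}$. Define the
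quantiles $S_u$ and $T_v$ by $\Pb[S\le S_u]=u$ and $\Pb[T\le T_v]=v$.
The following theorem solves Problem~\ref{prob:main}.

\begin{thm}[\emph{Fishburn's function}]\label{thm:main}
For all $u,v\in(0,1)$, we have
\begin{equation}\label{eq:main}
\delta(u,v)\ =\ \inf_{\alpha,\beta\in\R}\ \Pb\big[\,S+T\le S_u+T_v\,\big].
\end{equation}
Moreover, $\delta(u,v)$ does not change if only posets of width at most three are allowed.
\end{thm}

The three distribution functions in \eqref{eq:main} are elementary, see
Appendix~\ref{s:app}. The bounds \eqref{eq:Fishburn} correspond to the limits
$\alpha=\beta\to\pm\infty$. Finite values of the parameters do better.

\begin{cor}\label{cor:numbers}
We have \ $\delta(\frac59,\frac59)=\frac49$, \ $\delta(\frac12,\frac12)<0.315$, \ and \
$\delta(0.718,0.718)<0.718$.
\end{cor}

Theorem~\ref{thm:main} has two halves, which we state separately. For $m\ge3$, let
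$H_m:=\{s\in\R^m: s_1+\cdots+s_m=0\}$, with indices taken modulo $m$. For $\la\in\R^m$ and
$a\in(0,\infty)^m$, the \emph{exponential simplex} $\mu_{\la,a}$ is the probability measure on
$H_m$ with density proportional to
\begin{equation}\label{eq:model}
e^{\la\cdot s}\ \one[\,s_i\le a_i\text{ for all }i\,].
\end{equation}
One should think of $s_i$ as the signed distance from an element $x_i$ to an element $x_{i+1}$.

\subsection{From posets to triangles}\label{ss:dom}
The first half says that no poset is more cyclic than an exponential simplex.

\begin{thm}[\emph{Domination}]\label{thm:dom}
Let $x_1,x_2,x_3$ be pairwise incomparable elements of a finite poset. Then there exist
$\la\in\R^3$ and $a\in(0,\infty)^3$, such that
\[
p(x_i,x_{i+1})\ \le\ \mu_{\la,a}(s_i>0)\qquad\text{for } i=1,2,3.
\]
\end{thm}

The main idea has an analogue in the recent work of Aires, Chan, Pak and Panova \cite{ACPP26} on the
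$\frac13$--$\frac23$ conjecture. There, the inequalities of Brightwell, Felsner and Trotter
\cite{BFT95} are tight for a reference object, the infinite Fibonacci poset. The gain comes from
measuring the \emph{displacement} of each element from its reference position, and applying the
inequalities where the displacement is extremal.

We use a similar selection principle. Our reference object is the exponential simplex. The six
orders of $x_1,x_2,x_3$ are six sectors in the plane $H_3$, separated by six rays. We prove two
inequalities relating the masses of the sectors and the rays, both tight for every exponential
simplex. We then define the displacement of a ray, and show that the two inequalities combine
at the ray of least displacement.

\subsection{From simplices to posets}\label{ss:real}
The second half is a construction, which works in every dimension.

\begin{thm}[\emph{Realization}]\label{thm:real}
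Let $m\ge3$, $\la\in\R^m$, $a\in(0,\infty)^m$ and $\eta>0$. There is a finite poset of width at
most $m$ with distinct elements $x_1,\ldots,x_m$, such that
\[
\big|\,p(x_i,x_{i+1})-\mu_{\la,a}(s_i>0)\,\big|\ <\ \eta\qquad\text{for all } i.
\]
\end{thm}

We start with $m$ disjoint chains and add $m$ relations. As in \cite[\S6]{ACPP26}, the effect
of adding relations is understood by conditioning a random point of the order polytope. The
useful feature of a long chain is that a short segment of it moves like a rigid rod.

\subsection{Majority cycles}\label{ss:cycles}
The construction also settles a related problem. For $m\ge3$, let
\[
c_m\,:=\,\sup\ \min_{1\le i\le m}\ p(x_i,x_{i+1}),
\]
where the supremum is over all finite posets and distinct elements $x_1,\ldots,x_m$. This is the
\emph{minimum cutting level} which removes all majority cycles of length $m$. De Loof, De Baets
and De Meyer \cite{DDD14} gave upper bounds for these levels and a lower bound for $m=4$, and
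computed their analogues for posets with at most $13$ elements. The bound $c_3\le\frac59$ follows
from \eqref{eq:KY}, and $c_m\le1-e^{-1}$ follows from the argument of Kahn and Linial
\cite{KL91}, see \cite[Lem.~2.1]{ACPP26}.

\begin{thm}[\emph{The strength of majority cycles}]\label{thm:cycles}
For all $m\ge3$, we have
\[
c_m\ =\ 1-\Big(1-\frac1m\Big)^{m-1}.
\]
In particular, the relation $p(x,y)\ge1-e^{-1}$ is acyclic in every finite poset, and
$1-e^{-1}$ is the least constant with this property.
\end{thm}

\subsection{Paper structure}
Section~\ref{s:prelim} attaches a planar density to a triple of elements, and
Section~\ref{s:sectors} proves the two inequalities for it. These are used in Section~\ref{s:dom}
to prove Theorem~\ref{thm:dom}. Section~\ref{s:real} contains the construction.
Theorems~\ref{thm:main} and~\ref{thm:cycles} are deduced in Sections~\ref{s:main}
and~\ref{s:cycles}. Final remarks are in Section~\ref{s:finrem}, and the proof of
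Corollary~\ref{cor:numbers} is in Appendix~\ref{s:app}.

\section{Preliminaries for Theorem~\ref{thm:dom}}\label{s:prelim}

\subsection{Two known results}
A function $h:\R^d\to[0,\infty)$ is \emph{log-supermodular} if
\[
h(z)\,h(z')\ \le\ h(z\vee z')\,h(z\wedge z')\qquad\text{for all } z,z',
\]
where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Products of such functions
are log-supermodular, and so are indicators of sublattices.

\begin{lemma}[\emph{Marginals}]\label{lem:marg}
Let $h:\R^d\times\R^{d'}\to[0,\infty)$ be measurable, and suppose that
$h_1(z):=\int h(z,z')\,dz'$ is finite for all $z$. If $h$ is log-concave, then so is $h_1$. If $h$
is log-supermodular, then so is $h_1$.
\end{lemma}

The first part is due to Pr\'ekopa \cite{Pre73}. The second part follows from the continuous form
of the Ahlswede--Daykin inequality \cite{AD78}, see Karlin and Rinott \cite{KR80}. We also need
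Fishburn's strict form of the XYZ inequality.

\begin{lemma}[\emph{Strict XYZ inequality} \cite{Fis84}]\label{lem:XYZ}
If $x,y,z$ are pairwise incomparable, then
\[
\Pb[f(x)<f(y),\ f(x)<f(z)]\ >\ p(x,y)\,p(x,z).
\]
\end{lemma}

\subsection{The density of a triple}
Until the end of Section~\ref{s:dom}, we write $H:=H_3$, and $(i,j,k)$ denotes an arbitrary
permutation of $(1,2,3)$. We give $H$ the measure $ds_i\,ds_j$, which does not depend on $i,j$.
Let $e_{ij}:=e_i-e_j\in H$, where $e_1,e_2,e_3$ is the standard basis, and let $\partial_{ij}$ be
the derivative in the direction $e_{ij}$.

The \emph{lift} of a function $h$ on $H$ is the function
$(z_1,z_2,z_3)\mapsto h(z_2-z_1,\,z_3-z_2,\,z_1-z_3)$ on $\R^3$. Call a probability density $g$ on
$H$ \emph{admissible} if it is everywhere positive, log-concave, and has a log-supermodular lift.
Being a positive log-concave density, such a $g$ is continuous and decays exponentially.

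\begin{lemma}\label{lem:density}
Let $x_1,x_2,x_3$ be pairwise incomparable. There is an admissible density $g$, under which the
signs of $(s_i)_{i}$ have the same joint distribution as the signs of
$\big(f(x_{i+1})-f(x_i)\big)_{i}$.
\end{lemma}

\begin{proof}
For $z\in\R^X$, let
\[
W(z)\,:=\,\exp\Big(\min_{x}z_x-\max_{x}z_x\Big)\ \one[\,z_x\le z_y\text{ whenever }x\prec y\,].
\]
The minimum is concave and supermodular, the maximum is convex and submodular, and the order
preserving vectors form a convex sublattice. Thus $W$ is log-concave and log-supermodular. It is
also invariant under adding a constant to all coordinates.

Write $z_i:=z_{x_i}$. Let $G(z_1,z_2,z_3)$ be the integral of $W$ over the remaining coordinates,
divided by the number of linear extensions. It is finite, since
$W(z)\le\exp(-\max_x|z_x-z_1|)$. By translation invariance, $G$ is the lift of a function $g$ on
$H$. By Lemma~\ref{lem:marg}, the function $G$ is log-concave and log-supermodular.

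Let $Y$ be the set of elements strictly below some $x_i$. It contains none of $x_1,x_2,x_3$.
Given $z_1,z_2,z_3$, place the elements of $Y$ below $\min_i z_i$, and all other remaining elements
above $\max_i z_i$, in an order preserving way. These choices have positive measure and satisfy
$W>0$. Hence $g>0$.

Finally, fix $z_1=0$. Up to a null set, the support of $W$ is a disjoint union of cones, one for
each linear extension. On each cone, the $n-1$ gaps between consecutive coordinates form a
unimodular coordinate system, and $W$ is the exponential of minus their sum. So $W$ has integral
$1$ over each cone. Thus $g$ is a probability density with the required signs.
\end{proof}

We use log-supermodularity in the following form.

\begin{lemma}[\emph{Cross inequality}]\label{lem:cross}
Let $h:H\to(0,\infty)$ have a log-supermodular lift. Then
\begin{equation}\label{eq:cross}
h(s)\,h(s+te_{ki}+we_{ji})\ \le\ h(s+te_{ki})\,h(s+we_{ji})\qquad\text{for all } s\in H,\ t,w\ge0.
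\end{equation}
If $h$ is differentiable, then $\partial_{ji}\log h$ is nonincreasing in the direction $e_{ki}$.
\end{lemma}

\begin{proof}
By symmetry, we may take $k=i-1$ and $j=i+1$. Raising $z_i$ moves $s$ in the direction $e_{ki}$,
and lowering $z_{i+1}$ moves $s$ in the direction $e_{ji}$. Apply log-supermodularity to the
points $z$ and $z+te_i-we_{i+1}$ to obtain \eqref{eq:cross}. Now let $w\to0$.
\end{proof}

\subsection{Exponential integrals}
For $\si,\tau\in\R$ and $0<a\le\infty$, write
\[
E_\si(a)\,:=\,\int_0^a e^{\si t}\,dt,\qquad
V(\si,\tau;a)\,:=\,\iint_{t,w\ge0,\ t+w\le a}e^{\si t+\tau w}\,dt\,dw.
\]

\begin{lemma}\label{lem:exp}
Let $a<\infty$. Then
\begin{align}
E_\si(a)-E_\tau(a)\ &=\ (\si-\tau)\,V(\si,\tau;a),\label{eq:exp1}\\
V(\si,\tau;a)\ &=\ \int_0^a e^{-(\si-\tau)w}\big(E_\si(a)-E_\si(w)\big)\,dw.\label{eq:exp2}
\end{align}
Moreover, both $V(\si,\tau;a)$ and $E_\tau(a)/V(\si,\tau;a)$ are increasing in $\tau$.
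\end{lemma}

\begin{proof}
Change variables from $(t,w)$ to $(t+w,w)$. Integrating first over $w$ gives \eqref{eq:exp1}, and
integrating first over $t+w$ gives \eqref{eq:exp2}. Clearly, $V$ increases with $\tau$. The ratio
$V(\si,\tau;a)/E_\tau(a)$ is the mean of the decreasing function $E_\si(a-w)$, when $w\in[0,a]$ has
density proportional to $e^{\tau w}$. This mean decreases as $\tau$ grows.
\end{proof}

\section{Two inequalities for sectors}\label{s:sectors}

Let $g$ be an admissible density. The lines $s_i=0$ cut $H$ into six sectors
\begin{align*}
\cA_k&:=\{s_k>0,\ s_i<0,\ s_j<0\}=\{te_{ki}+we_{kj}: t,w>0\},\\
\cC_i&:=\{s_i<0,\ s_j>0,\ s_k>0\}=\{te_{ki}+we_{ji}: t,w>0\}.
\end{align*}
The \emph{cyclic sectors} $\cC_i$ correspond to the rotations of the order $x_1x_2x_3$, and the
\emph{anticyclic sectors} $\cA_k$ to the rotations of its reverse. Denote their masses under $g$ by
$C_i$ and $A_k$. The ray spanned by $e_{ki}$ separates $\cA_k$ from $\cC_i$. Define
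\[
r_{ki}\,:=\,\int_0^\infty g(te_{ki})\,dt,\qquad
\Phi_{ki}(t)\,:=\,\frac1{r_{ki}}\int_0^t g(we_{ki})\,dw,\qquad
\ka_{ji}\,:=\,\frac{r_{ki}-r_{kj}}{A_k}\,.
\]
Thus $r_{ki}$ is the mass of the ray, and $\Phi_{ki}$ is the distribution function along it.

Both inequalities come from moving the apex of an anticyclic sector. For $b\in H$, let
\[
Q_k(b)\,:=\,\int_{b+\cA_k}g,\qquad N_{ki}(b)\,:=\,\int_0^\infty g(b+te_{ki})\,dt.
\]

\begin{lemma}\label{lem:Q}
The function $Q_k$ is positive, continuously differentiable and log-concave, and its lift is
log-supermodular. We have
\begin{equation}\label{eq:dQ}
\partial_{kj}Q_k=-N_{ki},\qquad \partial_{ji}Q_k=N_{ki}-N_{kj},\qquad
\partial_{ji}\log Q_k(0)=\ka_{ji}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the lift of $g$. The lift of $Q_k$ is
\[
\iint G(z')\ \one[z'_{k+1}\ge z_{k+1}]\ \one[z'_k\le z_k]\ dz'_k\,dz'_{k+1},
\qquad\text{where } z'_{k+2}=z_{k+2}.
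\]
The integrand is log-concave and log-supermodular in its five variables, so Lemma~\ref{lem:marg}
applies. Differentiability and the first formula follow from the continuity and exponential decay
of $g$. The other two formulas follow since $e_{ji}=e_{ki}-e_{kj}$.
\end{proof}

\begin{lemma}[\emph{Upper bound for a cyclic sector}]\label{lem:C}
For all $0<t\le\infty$, we have
\[
C_i\,\Phi_{ji}(t)\ \le\ r_{ki}\,E_{\ka_{ji}}(t).
\]
\end{lemma}

\begin{proof}
Let $L(w):=N_{ki}(we_{ji})$, so that $L(0)=r_{ki}$ and $\int_0^\infty L=C_i$. By \eqref{eq:cross},
the ratio
\[
\frac{L(w)}{g(we_{ji})}\ =\ \int_0^\infty\frac{g(we_{ji}+t'e_{ki})}{g(we_{ji})}\,dt'
\]
is nonincreasing in $w$. So the probability density $L/C_i$ is stochastically smaller than the
density $g(we_{ji})/r_{ji}$, that is,
\begin{equation}\label{eq:C1}
C_i\,\Phi_{ji}(t)\ \le\ \int_0^tL(w)\,dw.
\end{equation}
Next, apply Lemma~\ref{lem:cross} to $Q_k$. It shows that $\partial_{kj}\log Q_k=-N_{ki}/Q_k$ is
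nonincreasing in the direction $e_{ij}$. Equivalently, $N_{ki}/Q_k$ is nonincreasing in the
direction $e_{ji}$. Therefore, for $w\ge0$,
\begin{equation}\label{eq:C2}
L(w)\ \le\ r_{ki}\,\frac{Q_k(we_{ji})}{Q_k(0)}\ \le\ r_{ki}\,e^{\ka_{ji}w},
\end{equation}
where the second inequality uses the concavity of $\log Q_k$ and \eqref{eq:dQ}. Combine
\eqref{eq:C1} and \eqref{eq:C2}.
\end{proof}

\begin{lemma}[\emph{Lower bound for an anticyclic sector}]\label{lem:A}
We have
\[
A_j\ \ge\ r_{ji}\int_0^\infty e^{-\ka_{ki}t}\big(1-\Phi_{ji}(t)\big)\,dt.
\]
\end{lemma}

\begin{proof}
Write $\ka:=\ka_{ki}$ and $\psi(t):=Q_j(te_{ji})$. By \eqref{eq:dQ} with the indices permuted,
\[
\psi'(t)=-N_{jk}(te_{ji}),\qquad \partial_{ki}Q_j=N_{ji}-N_{jk},\qquad \partial_{ki}\log Q_j(0)=\ka.
\]
By Lemma~\ref{lem:cross}, the function $\partial_{ki}\log Q_j$ is nonincreasing in the direction
$e_{ji}$. Since $N_{ji}(te_{ji})=r_{ji}(1-\Phi_{ji}(t))$, this gives
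\[
r_{ji}\big(1-\Phi_{ji}(t)\big)+\psi'(t)\ \le\ \ka\,\psi(t)\qquad\text{for all } t\ge0.
\]
Hence $(e^{-\ka t}\psi)'\le-r_{ji}e^{-\ka t}(1-\Phi_{ji})$. Integrate, and use $\psi(0)=A_j$ and
$\psi\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dom}}\label{s:dom}

\subsection{The strategy to choose the right ray}
Let $\wt g$ be the function \eqref{eq:model} for $m=3$, without normalization. In this section we
also allow $a_k=\infty$, but only when $\la_k$ is strictly smaller than both $\la_i$ and $\la_j$.
We call such a $\wt g$ a \emph{model}. At most one cutoff $a_k$ of a model is infinite. Write
$\si_{ki}:=\la_k-\la_i$. The masses of the rays and sectors of a model are finite, and equal to
\begin{equation}\label{eq:masses}
\wt r_{ki}=E_{\si_{ki}}(a_k),\qquad \wt C_i=\wt r_{ki}\,\wt r_{ji},\qquad
\wt A_k=V(\si_{ki},\si_{kj};a_k).
\end{equation}
By \eqref{eq:exp1}, we have
\begin{equation}\label{eq:slope}
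\wt r_{ki}-\wt r_{kj}\ =\ \si_{ji}\,\wt A_k\qquad\text{whenever } a_k<\infty.
\end{equation}
So $\ka_{ji}$ plays for $g$ the role which the slope $\si_{ji}$ plays for $\wt g$. For a model with
finite cutoffs, Lemma~\ref{lem:C} is an equality for $t\le a_j$, and Lemma~\ref{lem:A} is an
equality by \eqref{eq:exp2}.

We will choose the cutoffs so that $\wt A_k=A_k$, and would like to conclude that
$\wt C_i\ge C_i$. Lemmas~\ref{lem:C} and~\ref{lem:A} also involve the masses of the rays, and these
can differ from those of the model in either direction. We measure the difference by the
\emph{displacement}
\[
d_{ki}\ :=\ \log\big(r_{ki}/\wt r_{ki}\big).
\]
At a ray of least displacement, every error term has the sign we need. This controls one cyclic
sector. We then choose $\la$ so that controlling one is the same as controlling all three.

\subsection{Two key lemmas}

\begin{lemma}[\emph{The ray of least displacement}]\label{lem:touch}
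Let $g$ be an admissible density and let $\wt g$ be a model. Let $K:=\{k:a_k<\infty\}$, and suppose
that $\wt A_k=A_k$ for all $k\in K$. Let $(k,i)$ minimize $d_{ki}$ among the pairs with $k\in K$.
Then $C_i\le\wt C_i$.
\end{lemma}

\begin{proof}
For $\theta>0$, the dilation $\theta^2g(\theta s)$ is admissible and has the same sector masses as
$g$. It multiplies the mass of each ray by $\theta$, and so adds $\log\theta$ to each displacement.
We may therefore assume that
\begin{equation}\label{eq:touch}
r_{ki}=\wt r_{ki},\qquad\text{and}\qquad r_{k'i'}\ge\wt r_{k'i'}\quad\text{for all } k'\in K,\ i'\ne k'.
\end{equation}
Let $j$ be the third index, and write $\si:=\si_{ji}$, $\tau:=\si_{jk}$ and $a:=a_j$. By
\eqref{eq:touch} and \eqref{eq:slope},
\[
\ka_{ji}\ =\ \frac{r_{ki}-r_{kj}}{A_k}\ \le\ \frac{\wt r_{ki}-\wt r_{kj}}{\wt A_k}\ =\ \si.
\]
Lemma~\ref{lem:C} now gives
\begin{equation}\label{eq:t1}
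C_i\,\Phi_{ji}(t)\ \le\ \wt r_{ki}\,E_\si(t)\qquad\text{for all } 0<t\le\infty.
\end{equation}
If $a=\infty$, then the case $t=\infty$ says that $C_i\le\wt C_i$, as desired.

Let $a<\infty$, so that $j\in K$. Suppose to the contrary that
$C_i>\wt C_i=\wt r_{ki}E_\si(a)$. Then \eqref{eq:t1} gives $\Phi_{ji}(t)<E_\si(t)/E_\si(a)$ for
$0<t\le a$. Put $\tau':=\si-\ka_{ki}$. By Lemma~\ref{lem:A} and \eqref{eq:exp2},
\begin{equation}\label{eq:t2}
A_j\ >\ r_{ji}\int_0^a e^{-(\si-\tau')t}\Big(1-\frac{E_\si(t)}{E_\si(a)}\Big)\,dt
\ =\ \frac{r_{ji}}{E_\si(a)}\ V(\si,\tau';a).
\end{equation}
We have $A_j=V(\si,\tau;a)$ by assumption, and $r_{ji}\ge E_\si(a)$ by \eqref{eq:touch}. Thus
\eqref{eq:t2} forces $\tau'<\tau$. Consequently,
\[
\frac{r_{jk}}{A_j}\ =\ \frac{r_{ji}}{A_j}-\ka_{ki}
\ <\ \frac{E_\si(a)}{V(\si,\tau';a)}-(\si-\tau')
\ =\ \frac{E_{\tau'}(a)}{V(\si,\tau';a)}
\ \le\ \frac{E_{\tau}(a)}{V(\si,\tau;a)}\ =\ \frac{\wt r_{jk}}{A_j}\,.
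\]
Here we used, in order, the definition of $\ka_{ki}$, inequality \eqref{eq:t2}, identity
\eqref{eq:exp1}, and the monotonicity in Lemma~\ref{lem:exp}. So $r_{jk}<\wt r_{jk}$, which
contradicts \eqref{eq:touch}.
\end{proof}

The second lemma is only about models.

\begin{lemma}[\emph{Choosing the model}]\label{lem:match}
Let $A_k$, $C_k$ and $q_k$, for $k=1,2,3$, be positive numbers. There is a model $\wt g$ and a
number $\ep\in\R$, such that for every $k$ we have
\[
\wt C_k=C_k+\ep\,q_k,\qquad \wt A_k\le A_k,\qquad\text{and}\qquad \wt A_k=A_k\ \text{ if }\ a_k<\infty.
\]
\end{lemma}

\begin{proof}
Fix $\la\in H$. The function $a\mapsto V(\si_{ki},\si_{kj};a)$ is continuous and strictly
increasing from $0$, and it is unbounded unless both slopes are negative. Let $a_k(\la)$ be the
point where it equals $A_k$, and let $a_k(\la):=\infty$ if there is no such point. This defines a
model satisfying the two conditions on $\wt A_k$. By monotonicity, $a_k:H\to(0,\infty]$ is
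continuous. The function $E_\si(a)$ is continuous on the set where $a<\infty$ or $\si<0$.
By \eqref{eq:masses}, the functions
\[
\Gamma_k(\la)\ :=\ \big(\wt C_k-C_k\big)/q_k
\]
are therefore continuous. We need a point where all three are equal.

Label the indices so that $\la_i\ge\la_j\ge\la_k$, and let $\Lambda:=\la_i-\la_k>0$. Then $a_i$ and
$a_j$ are finite. We claim that
\begin{equation}\label{eq:far}
\wt C_i\ \le\ \sqrt{2A_j}\,/\Lambda\qquad\text{and}\qquad \wt C_k\ \ge\ \Lambda\,A_j\sqrt{A_i}\,.
\end{equation}
Indeed, $\wt r_{ki}\le1/\Lambda$ since $\si_{ki}=-\Lambda$. Since $\si_{ji}\le0\le\si_{jk}$, we also have
\[
A_j\ \ge\ \int_0^{a_j}E_{\si_{ji}}(t)\,dt\ \ge\ \int_0^{a_j}E_{\si_{ji}}(t)\,e^{\si_{ji}t}\,dt
\ =\ \tfrac12\,\wt r_{ji}^{\,2}.
\]
This proves the first bound. For the second, \eqref{eq:slope} gives
$\wt r_{jk}=\wt r_{ji}+\Lambda A_j\ge\Lambda A_j$. Moreover,
$A_i\le\wt r_{ij}\wt r_{ik}\le\wt r_{ik}^{\,2}$, since $\si_{ij}\le\si_{ik}$. As
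$\wt C_k=\wt r_{ik}\wt r_{jk}$, the claim follows.

By \eqref{eq:far}, there is $R>0$ such that $\Gamma_k(\la)>\Gamma_i(\la)$ whenever $|\la|=R$, with
the above labeling. Let $\Gamma^\circ$ be the orthogonal projection of
$(\Gamma_1,\Gamma_2,\Gamma_3)$ onto $H$, and suppose that it has no zero in the disk $|\la|\le R$.
By Brouwer's theorem, the map $\la\mapsto R\,\Gamma^\circ(\la)/|\Gamma^\circ(\la)|$ has a fixed
point. At this point $|\la|=R$, and $\Gamma^\circ(\la)$ is a positive multiple of $\la$. Then
$\Gamma_i(\la)>\Gamma_k(\la)$, a contradiction. So $\Gamma^\circ$ has a zero, and we take $\ep$ to
be the common value of the $\Gamma_k$ there.
\end{proof}

\subsection{Completion of the proof}
Let $g$ be the density from Lemma~\ref{lem:density}, with sector masses $A_k$ and $C_k$. Put
\[
q_k\ :=\ 1-p(x_k,x_{k+1})\ =\ C_k+A_i+A_j.
\]
Take the model $\wt g$ and the number $\ep$ from Lemma~\ref{lem:match}. By Lemma~\ref{lem:touch},
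we have $\wt C_i\ge C_i$ for some $i$. Therefore $\ep\ge0$.

We claim that all cutoffs are finite. Suppose that $a_k=\infty$, so that $a_i$ and $a_j$ are
finite. Write $B:=C_i+A_j$ and $B':=C_j+A_i$. These are the masses of $\{s_i<0<s_j\}$ and
$\{s_j<0<s_i\}$ under $g$. Lemma~\ref{lem:XYZ}, with $x=x_{k+2}$, says that
\begin{equation}\label{eq:xyz}
BB'\ >\ C_kA_k.
\end{equation}
On the other hand, $\wt g$ is now a function of $s_i$ times a function of $s_j$. Hence
\[
\wt C_k\wt A_k\ =\ (\wt C_i+\wt A_j)(\wt C_j+\wt A_i)\ =\ (B+\ep q_i)(B'+\ep q_j).
\]
Since $q_i=B+A_k$ and $q_j=B'+A_k$, inequality \eqref{eq:xyz} gives
\[
Bq_j+B'q_i\ =\ 2BB'+(B+B')A_k\ \ge\ (C_k+A_i+A_j)A_k\ =\ q_kA_k.
\]
It follows that $\wt C_k\wt A_k>(C_k+\ep q_k)A_k=\wt C_kA_k$. This contradicts $\wt A_k\le A_k$, and
proves the claim.

Thus $\wt A_k=A_k$ and $\wt C_k=C_k+\ep q_k$ for all $k$. The total mass of $\wt g$ is
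$1+\ep\bar q$, where $\bar q:=q_1+q_2+q_3=1+A_1+A_2+A_3>1$. We conclude that
\[
\mu_{\la,a}(s_k<0)\ =\ \frac{\wt C_k+\wt A_i+\wt A_j}{1+\ep\bar q}
\ =\ \frac{1+\ep}{1+\ep\bar q}\ q_k\ \le\ q_k
\]
for $k=1,2,3$, as desired. \qed

\section{Proof of Theorem~\ref{thm:real}}\label{s:real}

The \emph{order polytope} $\cO(P)$ is the set of order preserving vectors in $[0,1]^X$. It is a
union of simplices of equal volume, one for each linear extension \cite{Sta86}. So if $F$ is
uniform in $\cO(P)$, then $p(x,y)=\Pb[F_x<F_y]$. We first realize conditioned Gaussian vectors, and
then pass to a small scale, where a Gaussian density looks exponential.

\begin{lemma}[\emph{Rigid rods}]\label{lem:rods}
Let $b\in\R^m$ and $c\in(0,\infty)^m$. Let $Z_1,\ldots,Z_m$ be independent normal random variables
with means $b_i$ and variance $1$, and let $D_i:=Z_{i+1}-Z_i$. There are posets $P_N$ of width at
most $m$, with distinct elements $x_1,\ldots,x_m$, such that for all $i$,
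\[
p(x_i,x_{i+1})\ \longrightarrow\ \Pb\big[\,D_i>0\ \big|\ D_l\le c_l\text{ for all } l\,\big]
\qquad\text{as } N\to\infty.
\]
\end{lemma}

\begin{proof}
Let $N$ be large, and let $P'_N$ be the disjoint union of $m$ chains with $N^2$ elements each. In
the $i$-th chain, let $x_i\prec y_i$ be the elements in positions
\[
\big\lfloor(N^2+b_iN)/2\big\rfloor\qquad\text{and}\qquad\big\lfloor(N^2+(b_i+c_i)N)/2\big\rfloor.
\]
Obtain $P_N$ by adding the relations $x_{i+1}\prec y_i$ for all $i$, and taking the transitive
closure. No cycle is created, since no $x_l$ can be reached from any $y_i$. The width is at most $m$.

Let $F$ be uniform in $\cO(P'_N)$, and put $W_x:=2N(F_x-\frac12)$. The chains are independent, and
the coordinates on each are the order statistics of $N^2$ independent uniform variables. The $l$-th
order statistic is at most $t$ with probability $\Pb[\mathrm{Bin}(N^2,t)\ge l]$. So the central limit
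theorem shows that $W_{x_i}\to Z_i$ in distribution. The difference $F_{y_i}-F_{x_i}$ has
distribution $\mathrm{Beta}(l,N^2+1-l)$ with $l=c_iN/2+O(1)$. Thus $W_{y_i}-W_{x_i}$ has mean
$c_i+o(1)$ and variance $O(1/N)$. Altogether,
\[
(W_{x_i},W_{y_i})_{i}\ \longrightarrow\ (Z_i,\,Z_i+c_i)_{i}\qquad\text{in distribution}.
\]
Conditioned on the event that $W_{x_{i+1}}\le W_{y_i}$ for all $i$, the point $F$ is uniform in
$\cO(P_N)$. The limiting event $\{D_i\le c_i\text{ for all }i\}$ has positive probability. Its
boundary and the events $\{D_i=0\}$ have probability zero. So the conditional probabilities converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For $\ep>0$, apply Lemma~\ref{lem:rods} with $b_i:=(\la_{i-1}-\la_i)/\ep$ and $c:=\ep a$. Note that
$b\in H_m$. For $s\in H_m$, let $w(s)$ be the unique vector in $H_m$ with $w_{i+1}-w_i=s_i$ for all
$i$. The map $w$ is a linear bijection, and $w(D)$ is the orthogonal projection of $Z$ onto $H_m$.
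Hence $D$ has density proportional to $\exp\big(b\cdot w(s)-\frac12|w(s)|^2\big)$. Summation by parts
gives $b\cdot w(s)=\la\cdot s/\ep$.

Thus, conditioned on $D_l\le c_l$ for all $l$, the vector $D/\ep$ has density proportional to
\[
\exp\big(\la\cdot s-\tfrac12\,\ep^2|w(s)|^2\big)\ \one[\,s_l\le a_l\text{ for all } l\,].
\]
The support is a compact simplex, so this distribution converges to $\mu_{\la,a}$ in total
variation as $\ep\to0$. It remains to take $\ep$ small, and then $N$ large.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

Denote by $\delta^*(u,v)$ the right side of \eqref{eq:main}. Let $s$ have distribution
$\mu_{\la,a}$ with $m=3$. Dilating $s$ does not change its signs, so we may assume that
$a_1+a_2+a_3=1$. Then $(S,T):=(a_1-s_1,\,a_2-s_2)$ is distributed as in \S\ref{ss:main}, with
$\alpha=\la_3-\la_1$ and $\beta=\la_3-\la_2$. We have
\begin{equation}\label{eq:dict}
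\begin{gathered}
\mu_{\la,a}(s_1>0)=\Pb[S\le a_1],\qquad \mu_{\la,a}(s_2>0)=\Pb[T\le a_2],\\
\mu_{\la,a}(s_3<0)=\Pb[S+T\le a_1+a_2].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:limits}
For $u,v\in(0,1)$, we have $\delta^*(u,v)\le\min\{u,v\}$. If $u+v<1$, then $\delta^*(u,v)=0$.
\end{lemma}

\begin{proof}
Let $\alpha=0$ and $\beta\to-\infty$. Then $T\to0$ in probability, and $S$ converges to a uniform
variable on $[0,1]$. So $S_u+T_v\to u$, and the probability in \eqref{eq:main} tends to $u$. By
symmetry, $\delta^*(u,v)\le v$ as well.

Now let $\alpha=\beta\to+\infty$. Then $S+T\to1$ in probability, while $S/(S+T)$ is uniform on
$[0,1]$. So $S_u+T_v\to u+v$. If $u+v<1$, the probability in \eqref{eq:main} tends to $0$.
\end{proof}

\subsection{The lower bound}
Suppose that $p(x,y)\ge u$ and $p(y,z)\ge v$. We show that $p(x,z)\ge\delta^*(u,v)$.

If $x,y,z$ are pairwise incomparable, apply Theorem~\ref{thm:dom} to $(x_1,x_2,x_3)=(x,y,z)$.
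By \eqref{eq:dict}, we obtain $a_1\ge S_u$, $a_2\ge T_v$, and
\[
p(x,z)\ =\ 1-p(x_3,x_1)\ \ge\ \Pb[S+T\le a_1+a_2]\ \ge\ \delta^*(u,v).
\]

Otherwise, some two of the elements are comparable. Since $u,v>0$, neither $y\prec x$ nor
$z\prec y$ holds. If $x\prec y$, $y\prec z$ or $x\prec z$, then $p(x,z)\ge\min\{u,v\}$, and we are
done by Lemma~\ref{lem:limits}. In the remaining case, $z\prec x$ and $y$ is incomparable to both.
The events $\{f(x)<f(y)\}$ and $\{f(y)<f(z)\}$ are then disjoint. Both fail when
$f(z)<f(y)<f(x)$, which has positive probability. Hence $u+v<1$, and $\delta^*(u,v)=0$ by
Lemma~\ref{lem:limits}.

\subsection{The upper bound}
Fix $\alpha,\beta$. Since $\delta^*(u,v)<1$, only the case $S_u+T_v<1$ matters. Choose $a_1>S_u$ and
$a_2>T_v$ with $a_3:=1-a_1-a_2>0$, and let $\la:=(-\alpha,-\beta,0)$. By \eqref{eq:dict} and
Theorem~\ref{thm:real}, there are posets of width at most three in which $p(x_1,x_2)>u$ and
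$p(x_2,x_3)>v$, while $p(x_1,x_3)$ is arbitrarily close to $\Pb[S+T\le a_1+a_2]$. Let $a_1\to S_u$
and $a_2\to T_v$, and take the infimum over $\alpha,\beta$. This shows that
$\delta(u,v)\le\delta^*(u,v)$, using only posets of width at most three. \qed

\section{Proof of Theorem~\ref{thm:cycles}}\label{s:cycles}

For the upper bound we follow Kahn and Yu \cite{KY98}, and replace a log-concave density by a convex
body. We need two classical results.

\begin{lemma}[\emph{Ball's theorem} \cite{Ball88}, see also {\cite[\S2.5]{BGVV14}}]\label{lem:Ball}
Let $g$ be an everywhere positive log-concave probability density on $\R^d$. Then
\[
K\ :=\ \Big\{s\in\R^d\ :\ d\int_0^\infty t^{d-1}g(ts)\,dt\ \ge\ g(0)\Big\}
\]
is a convex body.
\end{lemma}

By integration in polar coordinates, every half-space with the origin on its boundary contains the
same proportion of the volume of $K$ as of the mass of $g$.

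\begin{lemma}[\emph{Gr\"unbaum's inequality} \cite{Gru60}]\label{lem:Gru}
A closed half-space containing the centroid of a convex body in $\R^d$ contains at least a
proportion $(\frac d{d+1})^d$ of its volume.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $x_1,\ldots,x_m$ be distinct, and let $F$ be uniform in $\cO(P)$. Add independent $N(0,\ep^2)$
variables to $F_{x_1},\ldots,F_{x_m}$, and let $D\in H_m$ be the vector of cyclically consecutive
differences of the results. By Lemma~\ref{lem:marg}, the vector $D$ has an everywhere positive
log-concave density on $H_m\cong\R^{m-1}$. Let $K$ be the body from Lemma~\ref{lem:Ball}. Its
centroid lies in $H_m$, so it has a coordinate which is at most $0$, say the $i$-th. By
Lemma~\ref{lem:Gru},
\[
\Pb[D_i\le0]\ \ge\ \Big(1-\frac1m\Big)^{m-1}.
\]
As $\ep\to0$, we have $\Pb[D_l>0]\to p(x_l,x_{l+1})$ for each $l$. This proves the upper bound on $c_m$.

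For the lower bound, take $\la=0$ and $a_i=\frac1m$ for all $i$. Under $\mu_{\la,a}$, the vector
$(\frac1m-s_i)_i$ is uniform in the standard $(m-1)$-dimensional simplex. Therefore
$\mu_{\la,a}(s_i\le0)=(1-\frac1m)^{m-1}$ for all $i$, and Theorem~\ref{thm:real} applies.

Finally, the numbers $c_m$ increase strictly to $1-e^{-1}$, and a relation of the form $p(x,y)\ge c$
with $c>\frac12$ has no cycles of length two. This gives the last assertion.
\end{proof}

\section{Final remarks}\label{s:finrem}

\subsection{}
Formula \eqref{eq:main} is exact, but we do not evaluate the infimum in closed form for general
$u,v$. Rough computations along the line $\alpha=\beta$ suggest that
$\delta(\frac12,\frac12)\approx0.3147$, and that the least $u_0$ with $\delta(u,u)=u$ for all
$u\ge u_0$ is about $0.7181$. We have not proved that this line contains the optimum. So for these two
constants, only the one-sided decimal bounds in Corollary~\ref{cor:numbers} are established here.

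\subsection{}
Inequality \eqref{eq:cross} is a continuous relative of the cross-product inequality proposed in
\cite{BFT95}. The lattice argument behind it goes back to Shepp \cite{She82}, and a version for order
preserving maps is due to Chan and Pak \cite{CP23}. In the language of Murota \cite{Mur03}, the lift
of $-\log g$ is an \emph{L-convex} function. Theorems~\ref{thm:dom} and~\ref{thm:real} show that the
worst case of Problem~\ref{prob:main} is decided by this structure and the XYZ inequality.

\subsection{}
Theorem~\ref{thm:real} holds for every $m$, while Theorem~\ref{thm:dom} is proved only for $m=3$. Is
the vector $\big(p(x_i,x_{i+1})\big)_i$ of an antichain of size $m\ge4$ always dominated by an
exponential simplex? Theorem~\ref{thm:cycles} confirms this for the smallest coordinate.

\appendix

\section{Proof of Corollary~\ref{cor:numbers}}\label{s:app}

Write $V(\ell):=V(\alpha,\beta;\ell)$. By \eqref{eq:exp1}, we have
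\[
V(\ell)\ =\ \frac1{\alpha-\beta}\Big(\frac{e^{\alpha\ell}-1}{\alpha}-\frac{e^{\beta\ell}-1}{\beta}\Big),
\]
extended by continuity. For $t\in[0,1]$, the distribution functions in \eqref{eq:main} are given by
\[
\Pb[S>t]=\frac{e^{\alpha t}\,V(1-t)}{V(1)},\qquad
\Pb[T>t]=\frac{e^{\beta t}\,V(1-t)}{V(1)},\qquad
\Pb[S+T\le t]=\frac{V(t)}{V(1)}.
\]

For $\alpha=\beta=0$, we have $S_{5/9}=T_{5/9}=\frac13$ and $\Pb[S+T\le\frac23]=\frac49$. So
$\delta(\frac59,\frac59)\le\frac49$. Suppose that the inequality is strict. For fixed $\alpha,\beta$,
the probability in \eqref{eq:main} is continuous in $u$ and $v$. Hence $\delta(u,u)<\frac49$ for some
$u>\frac59$. This gives $c_3>\frac59$, contrary to Theorem~\ref{thm:cycles}.

For $\alpha=\beta=4$ and $t=1.5798$, we have
\begin{gather*}
\Pb[4S>t]=\frac{(3-t)e^4+e^t}{3e^4+1}=0.49998\ldots,\\
\Pb[4(S+T)\le2t]=\frac{(2t-1)e^{2t}+1}{3e^4+1}=0.31483\ldots
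\end{gather*}
Thus $4S_{1/2}=4T_{1/2}<t$, and $\delta(\frac12,\frac12)<0.315$.

For $\alpha=\beta=-c$ with $c=5.3$, and $t=1.2089$, we have
\begin{gather*}
\Pb[cS>t]=\frac{e^{-t}-(1+c-t)e^{-c}}{1-(1+c)e^{-c}}=0.28198\ldots,\\
\Pb[c(S+T)\le2t]=\frac{1-(1+2t)e^{-2t}}{1-(1+c)e^{-c}}=0.71799\ldots
\end{gather*}
Thus $cS_{0.718}=cT_{0.718}<t$, and $\delta(0.718,0.718)<0.718$. \qed

\end{document}
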